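\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Qg}{Q_{\mathrm{gr}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\HB}{H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
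\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Noetherian algebras birational to the Sklyanin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a generic Sklyanin algebra. We show that every noncommutative connected graded noetherian subalgebra of the graded quotient ring of $S$ has GK-dimension $3$ and is equivalent to a noetherian maximal order. Up to Veronese rings, that maximal order is the endomorphism ring of a reflexive module of rank one over an elliptic algebra. The same holds for all noncommutative finitely generated graded subalgebras of $S$. This reduces the classification of noncommutative surfaces birational to $S$ to that of elliptic algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Artin's programme for noncommutative projective surfaces \cite{Ar} has two halves. The first is to list the division rings that occur as function skew fields, and the second is to describe the graded algebras belonging to each of them. This paper concerns the second half, for the skew field of the Sklyanin $\mathbb P^2$. The existing classification theorems in this birational class treat algebras that either lie inside the Sklyanin algebra or contain it. Here no containment is assumed. We state the results, compare them with earlier work, and end the introduction with what remains open.

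The base field $k$ is algebraically closed, of any characteristic. An $\mathbb N$-graded algebra $U$ is \emph{cfg} if it is finitely generated and $U_0=k$. We write $Q(U)$ and $\Qg(U)$ for the quotient ring and graded quotient ring of an Ore domain, and $U^{(a)}$ for the $a$th Veronese ring. Two orders $U,U'$ in one division ring are \emph{equivalent} if $uUv\subseteq U'$ and $u'U'v'\subseteq U$ for some nonzero $u,v,u',v'$. An order is \emph{maximal} if no strictly larger order is equivalent to it.

Let $S$ be a generic three-dimensional Sklyanin algebra. It has a central element $g\in S_3$ such that $S/gS$ is the twisted homogeneous coordinate ring $B(E,\mc L,\sigma)$, where $E$ is a smooth elliptic curve, $\deg\mc L=3$ and $\sigma$ has infinite order. Put $T=S^{(3)}$ and $T^\circ=T[g^{-1}]_0$, and write $\Qg(T)=D[g^{\pm1}]$. An \emph{elliptic algebra} is a cfg domain $R$ with a central element $z\in R_1$ such that $R/zR\cong B(E',\mc N,\tau)$, where $E'$ is an elliptic curve, $\deg\mc N\geq1$ and $\tau$ has infinite order. Examples are $T$ and its blowups \cite{Ro,RSS2}.

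\begin{theorem}\label{main-thm}
Let $U$ be a noncommutative cfg subalgebra of $\Qg(S)$. Assume that $U$ is right noetherian, or that $\dim_kU_n=O(n^2)$.
\begin{enumerate}
\item $\GK U=3$, and $U$ is contained in an equivalent order which is a cfg, strongly noetherian maximal order.
\item If $U$ is a maximal order, then $U^{(a)}\cong\End_R(M)^{(b)}$ for some $a,b\geq1$. Here $R$ is an elliptic algebra whose curve is isogenous to $E$, and $M$ is a finitely generated graded reflexive right $R$-module of rank one.
\end{enumerate}
\end{theorem}

For orders in $\Qg(T)$ the Veronese rings can be avoided. Let $\ord$ be the order of pole along $E$: if $u,v\in T_n$ are exactly divisible by $g^i$ and $g^j$, then $\ord(uv^{-1})=j-i$. For a subalgebra $A\subseteq D$ and a rational number $\alpha>0$, put
\[
U(A,\alpha)=\bigoplus_{n\geq0}\{a\in A\mid \ord a\leq\alpha n\}\,g^n .
\]
Thus $T=U(T^\circ,1)$. We call $A$ an \emph{elliptic model} of $D$ if $Q(A)=D$ and $U(A,1)$ is an elliptic algebra with central element $g$.

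\begin{theorem}\label{list-thm}
For a cfg algebra $U$ with $\Qg(U)=\Qg(T)$, the following are equivalent.
\begin{enumerate}
\item $U$ is a noetherian maximal order.
\item $U$ is a maximal order and $\dim_kU_n=O(n^2)$.
\item $U=U(\End_A(I),\alpha)$, where $A$ is an elliptic model of $D$, $I\subseteq D$ is a nonzero finitely generated reflexive right $A$-module, and $\alpha>0$ is rational.
\end{enumerate}
\end{theorem}

A \emph{maximal $T$-order} is a graded order in $\Qg(T)$, contained in $T$, with no larger equivalent graded order inside $T$. Maximal $T^\circ$-orders are defined in the same way, without the grading.

\begin{corollary}\label{sub-cor}
Theorem~\ref{main-thm} applies to every noncommutative cfg subalgebra of $S$. The cfg maximal $T$-orders are exactly the rings $U(A,\alpha)$ with $A$ a maximal $T^\circ$-order and $\alpha\in\mathbb Q\cap(0,1]$.
\end{corollary}

The maximal $T^\circ$-orders come from blowups of $T$ at virtually effective divisors \cite[Corollary 1.9]{RSS3}, so this last list is explicit.

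We next describe what was known. Rogalski \cite[Theorem 1.2]{Ro} proved that a subalgebra of $T$ generated in degree one, with graded quotient ring $\Qg(T)$, is equivalent to a blowup of $T$ at no more than seven points. He asked for the cfg maximal orders in $\Qg(S^{(n)})$, first those inside $S$ and then all of them \cite[Question 1.3]{Ro}. Rogalski, Sierra and Stafford \cite{RSS3} and Hipwood \cite{Hi} answered the first part for birational subalgebras not contained in $k+gS$. Without that condition the results of \cite{RSS3} require a Veronese ring and a regrading; in Corollary~\ref{sub-cor} the excluded case is exactly $\alpha<1$. On the second part, the strongest result we know is \cite[Theorem A]{RSS4}, which treats noetherian maximal orders containing $S$. Theorem~\ref{main-thm} assumes neither containment nor birationality. In exchange, it does not identify the elliptic algebra $R$ as a blowup.

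The proof studies $U$ through the valuation along $E$, a tool proposed in \cite{Ar}. It has three main ingredients. First, noncommutative subalgebras of the valuation ring have exponential growth (Theorem~\ref{sign-thm}). Second, the relevant affine algebras have a smallest nonzero ideal (Theorem~\ref{ideal-thm}). For birational subalgebras of $T^\circ$ this is in \cite{Ro,RSS2,RSS3}; our proof is different, but rests on a form of the countability of divisor classes used in \cite[Sections 8--9]{Ro}, which goes back to Ajitabh \cite{Aj}. Third, a bend-and-break argument produces the elliptic algebra (Theorem~\ref{elliptic-thm}). It is modelled on the fact that line bundles on the Sklyanin plane have affine moduli spaces \cite{DV,NS}.

Our results fall short of a complete answer to Rogalski's question in two respects.

\begin{question}
Is every elliptic model of $D$ equivalent to one obtained by blowing up a Sklyanin algebra or a Van den Bergh quadric?
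\end{question}
\noindent This is close to conjectures in \cite{RSS4} and \cite{Ra}, and we do not settle it. By Theorem~\ref{list-thm}, a positive answer would make the list of noetherian maximal orders in $\Qg(T)$ explicit.

\begin{question}
In Theorem~\ref{main-thm}, can the bound $\dim_kU_n=O(n^2)$ be weakened to $\GK U=3$?
\end{question}
\noindent Some finiteness hypothesis is needed; see Example~\ref{wild-ex}.

\section{Background and the degree function}\label{background-sec}

This section fixes notation for the whole paper. Modules are right modules unless we say otherwise, and $M\doteq N$ means that $M$ and $N$ agree in all large degrees.

Let $R$ be a noetherian cfg algebra. For a graded module $M$ put $\HB^i(M)=\varinjlim\Ext^i_R(R_{\geq m},M)$ and $\Gamma(M)=\HB^0(M)$. Thus $\HB^i(M)_n$ is the cohomology of $M[n]$ in the category $\qgr R$ of tails. For a module over $R/zR$, with $z$ central and regular, it may be computed over either ring. Suppose $R$ satisfies the $\chi$ conditions and $M,N$ are finitely generated. Then $\HB^i(M)_n$ is finite-dimensional, is attained at a finite $m$, and vanishes for $i>0$ and $n\gg0$. Also $\Ext^i_R(M,N)_n=\Ext^i_{\qgr R}(M,N[n])$ for $n\gg0$ \cite[Sections 3 and 7]{AZ1}.

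Elliptic algebras are strongly noetherian maximal orders satisfying $\chi$ \cite[Proposition 2.4]{RSS2}. Right noetherian cfg algebras have subexponential growth \cite{SZ}, and domains of subexponential growth are Ore. An order $A$ is maximal if and only if $yI\subseteq I$ or $Iy\subseteq I$, for a nonzero ideal $I$, forces $y\in A$. For graded orders it is enough to test homogeneous $I$ and $y$; see the proof of \cite[Theorem 6.7]{Ro}.

Put $\wt H=S[z]/(z^3-g)$, with $z$ central of degree $1$. This is an elliptic algebra, with $\wt H/z\wt H=B(E,\mc L,\sigma)$. It is the Rees ring of the filtered algebra $H=S/(g-1)S$. Let $\DD=Q(H)$. Then
\[
\Qg(S)\subseteq\Qg(\wt H)=\DD[z^{\pm1}],
\]
and we write $\pi:\DD[z^{\pm1}]\to\DD$ for the map $z\mapsto1$. The filtration degree on $H$ extends to a function $\deg$ on $\DD$ whose negative is a valuation. On $D\subseteq\DD$ it equals $3\ord$. Subspaces $W\subseteq\DD$ always carry the induced filtration $W_{\leq n}$, so that
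\[
\gr W\subseteq\gr\DD=k(E)[t^{\pm1};\sigma],\qquad tf=(f\circ\sigma)t .
\]
The symbol of $a\in\DD$ is written $\overline a$.

\begin{lemma}\label{H-lem}
\begin{enumerate}
\item $H$ has no nonzero finite-dimensional modules.
\item If $\DD$ is infinite-dimensional as a left vector space over a division subalgebra $D'$, then $D'$ is a finitely generated field of transcendence degree at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $H$ contains the infinite-dimensional simple ring $T^\circ$ \cite[Corollary 7.9]{ATV}.

(2) This is Bell's theorem \cite{Be}, which holds for the quotient ring of any finitely generated domain of GK-dimension less than $3$.
\end{proof}

Let $C$ be a curve with an automorphism $\gamma$. Finitely generated subalgebras of $k(C)[s^{\pm1};\gamma]$ have polynomial growth, since the coefficients of words of length $n$ have poles of order $O(n)$ on a common set of $O(n)$ points. So every graded subalgebra $G\subseteq\gr\DD$ is Ore. If $G$ is noncommutative, then
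\begin{equation}\label{QG-eq}
\Qg(G)=k(E')[s^{\pm1};\tau],
\end{equation}
where $E\to E'$ is a finite map, $s$ has some degree $e>0$, and $\tau$ is induced by $\sigma^e$. Since $\tau$ has no finite orbit, $E'$ is an elliptic curve and $\tau$ is a translation of infinite order. In particular $G$ is not PI.

\begin{lemma}\label{noncomm-lem}
Let $A\subseteq\DD$ be a noncommutative Ore subalgebra. Then $\gr A$ is noncommutative, $A$ is not PI, and the centralizer of $A$ in $\DD$ is $k$.
\end{lemma}
\begin{proof}
Suppose that $\gr Q(A)=\Qg(\gr A)$ is commutative. If it lies in $k(E)$, then taking symbols embeds $A$ in $k(E)$. Otherwise its degree zero part is fixed by a power of $\sigma$, so $\gr Q(A)=k[\overline y^{\pm1}]$ for some $y$, and $k[y^{\pm1}]$ is dense in $Q(A)$. In both cases $A$ is commutative, a contradiction.

A multilinear identity of $A$ would pass to $\gr A$, so $A$ is not PI. If $c\neq0$ centralizes $A$, then $\overline c$ centralizes the ring \eqref{QG-eq}, so $\overline c=\lambda\in k$. The same argument applied to $c-\lambda$, which has negative degree, shows that $c=\lambda$.
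\end{proof}

\section{Graded rings over an elliptic curve}\label{curve-sec}

In this section $E'$ is an elliptic curve with a translation $\tau$ of infinite order, and $G$ is a noncommutative graded subalgebra of $k(E')[s^{\pm1};\tau]$, with $\deg s=1$. For a divisor $\Delta$ put $\Delta_n=\sum_{i=0}^{n-1}\tau^{-i}\Delta$. We use the following results of Artin and Stafford \cite{AS}, in the form given in \cite[Lemma 3.2]{Ro}, \cite[Theorem 1.1]{RSS1} and \cite[Section 3]{RSS3}. The strong noetherian property is \cite[Theorem 4.24]{ASZ}.

\begin{proposition}\label{AS-prop}
Every graded subalgebra of a ring $B(E',\mc N,\tau)$ is finitely generated. Suppose that $G$ is cfg and $\Qg(G)=k(E')[s^{\pm1};\tau]$.
\begin{enumerate}
\item $G$ is strongly noetherian, and its nonzero homogeneous ideals have finite codimension.
\item There are divisors $\Delta$ and $\dd\geq0$, with $\deg\Delta>0$, such that $G_n=\HB^0(E',\Delta_n-\dd)s^n$ for $n\gg0$.
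\item The functor $\mc F\mapsto\bigoplus_n\HB^0(E',\mc F(\Delta_n))$ is an equivalence $\coh E'\simeq\qgr G$. Shifting a module translates its support by $\tau$. The analogous statement holds for left modules.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{bimod-lem}
If $G$ is cfg and $x\in G$ is nonzero and homogeneous of positive degree, then $G$ is a finitely generated $k[x]$-bimodule.
\end{lemma}
\begin{proof}
We may assume that Proposition~\ref{AS-prop}(2) applies. Write $x=fs^a$, and put $Z'=\Delta_a+\dv f$ and $Z=Z'-\dd+\tau^{-a}\dd$. For $n\gg0$,
\begin{equation}\label{xG-eq}
xG_{n-a}=\HB^0(\Delta_n-\dd-Z)s^n,\qquad G_{n-a}x=\HB^0(\Delta_n-\dd-\tau^{a-n}Z')s^n .
\end{equation}
Both spaces lie in $G_n$, so $Z$ and $Z'$ are effective. For $n\gg0$ the divisors $Z$ and $\tau^{a-n}Z'$ are disjoint, and Riemann--Roch gives $G_n=xG_{n-a}+G_{n-a}x$.
\end{proof}

We also need a test for $G$ to be cfg. Fix $0\neq x\in G_a$ with $a>0$, and put $\rho=\tau^a$, so that $G^{(a)}\subseteq k(E')[x^{\pm1};\rho]$. For a $\rho$-orbit $\omega$, let $c_\omega$ be the supremum of the pole orders, at points of $\omega$, of the functions $f$ with $fx^m\in G$ for some $m$. Put $c(G)=\sum_\omega c_\omega$.

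\begin{lemma}\label{pole-lem}
\begin{enumerate}
\item If $c(G)<\infty$, then $G$ is cfg.
\item If $G^{(a)}_n\subseteq\HB^0(\Delta_n)x^n$ for $n\gg0$, with $\Delta_n$ formed using $\rho$, then $c(G)\leq\deg\Delta$. In particular $c(G)<\infty$ when $G$ is cfg.
\item If $G\subseteq G'$ and $uG'v\subseteq G$ for nonzero homogeneous $u,v\in G$, then $c(G')=c(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\omega=\{p_l=\rho^{-l}p\}$ be one of the finitely many orbits with $c_\omega>0$. Choose $y'=f'x^{m'}\in G$ such that $f'$ has a pole of order $c_\omega$ at some $p_{l'}$. Let $y=fx^m\in G$, where $f$ has a pole at $p_l$. If $l+m'+i=l'$ with $i\geq0$, then $y'x^iy$ has a pole of order greater than $c_\omega$. If $l'+m+i=l$ with $i\geq0$, then so does $yx^iy'$. Therefore $l'-m'<l<l'+m$.

It follows that there is one effective divisor $\Delta$ with $G^{(a)}_m\subseteq\HB^0(\Delta_m)x^m$ for all $m\geq1$. It also follows that $G_0$ is finite-dimensional, so $G_0=k$. An element of negative degree in $G^{(a)}$ would now force $G^{(a)}=k[x^{\pm1}]$, which is impossible because $G$ is noncommutative. So $G^{(a)}$ is cfg and noetherian by Proposition~\ref{AS-prop}. Each $\bigoplus_nG_{i+an}$ embeds in $G^{(a)}$ as a module, so $G$ is cfg.

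(2) The pole order of $fx^m$ at $p\in\omega$ is the pole order of $x^i(fx^m)x^j$ at $\rho^{-i}p$. For $i,j\gg0$ the coefficient of $\Delta_{i+m+j}$ at that point is $\deg(\Delta|_\omega)$. This number is nonnegative because $x^n\in G$. Hence $c_\omega\leq\deg(\Delta|_\omega)$.

(3) Replace $u,v$ by their $a$th powers. For $y\in G'^{(a)}$ and $i,j\gg0$, the three factors $u,y,v$ of $ux^iyx^jv\in G$ contribute disjoint divisors. So each pole order of $y$ on $\omega$ occurs in $G$.
\end{proof}

\begin{definition}
A subalgebra $A\subseteq\DD$ is \emph{bounded} if it is noncommutative and $\gr A$ is cfg.
\end{definition}

A bounded algebra is finitely generated and noetherian of GK-dimension $2$, and its nonzero ideals have finite codimension. Its Rees ring is strongly noetherian \cite[Proposition 4.9]{ASZ}. When a single bounded algebra is under discussion, we divide $\deg$ by the integer $e$ of \eqref{QG-eq}, so that Proposition~\ref{AS-prop} applies to $\gr A$.

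\section{Subalgebras of the valuation ring}\label{sign-sec}

The results so far hold equally for the quotient ring of $B(E,\mc L,\sigma)$. The next one does not: its proof uses the fact that $H$ has no finite-dimensional modules.

\begin{theorem}\label{sign-thm}
Every finitely generated noncommutative subalgebra of $\DD_{\leq0}$ has exponential growth.
\end{theorem}
\begin{proof}
Suppose that $A=k\langle V\rangle$ is noncommutative of subexponential growth, where $1\in V\subseteq\DD_{\leq0}$ and $\dim_kV<\infty$. Consider the graded $\wt H$-modules $M^n=V^n\wt H/\wt H$. They are $z$-torsionfree, because $V^n\wt H\subseteq\bigoplus_i\DD_{\leq i}z^i$. They are also finitely generated and Goldie torsion, so $M^n/M^nz$ corresponds to a torsion sheaf on $E$. Let $e_n$ be the length of this sheaf, and call its support the support of $M^n$. We use the same term for other modules of this kind.

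\emph{Step 1: there is a constant $c_1$ with $\dim_kV^n-1\leq c_1e_n$ for all $n$.}
Left multiplication by a basis of $V^n$ presents $M^{n+1}/M^n$ as a quotient of a direct sum of copies of $M^1$. By induction, the support of $M^n$ lies in the support $Z$ of $M^1$. The $H$-module $V^nH/H=M^n[z^{-1}]_0$ has length at most $e_n$, since by Lemma~\ref{H-lem}(1) each nonzero subquotient has positive multiplicity. By induction again, its composition factors are among those of $VH/H$.

A composition series of $V^nH/H$ induces a filtration of $M^n$ with at most $e_n$ factors. Each factor $N$ is a nonzero finitely generated graded submodule of $\Sigma[z^{\pm1}]$, where $\Sigma$ is one of finitely many simple modules. The factors are $z$-torsionfree, so their supports lie in $Z$. Since $(M^n)_0=V^n/k$, it is enough to bound $\dim_kN_0$.

For each $\Sigma$, fix one nonzero finitely generated graded submodule $L\subseteq\Sigma[z^{\pm1}]$. Let $j$ be the least integer such that $N\subseteq Lz^{-j}$ in large degrees. It exists because $\Sigma$ is simple and the Hilbert polynomial of $L$ has positive slope. Then $N/Nz$ has infinite-dimensional image in $(L/Lz)[j]$. So $Z$ meets the translate of the support of $L$ by $\sigma^j$. As $\sigma$ has no finite orbits, this leaves finitely many values of $j$, independently of $n$ and $N$. Finally, $N_0$ embeds in the finite-dimensional space $\Gamma(L)_j$.

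\emph{Step 2: there are constants $c,c_2$ with $e_n\leq c_2(\dim_kV^n-\dim_kV^{n-c})$ for $n\geq c$.}
Fix $b\in H$ of degree $1$. In large degrees $\overline b$ acts bijectively on $M^n/M^nz$, because the translates of $Z$ eventually avoid the zeros of $\overline b$. Comparing dimensions of filtered pieces shows that the cokernel of $b$ on $V^nH/H$ has finite dimension, at least $e_n$. In particular $VH=H+W+VHb$ for some finite-dimensional $W$. By induction,
\[
V^nH=H+V^{n-1}W+V^nHb .
\]

By Lemma~\ref{H-lem}(2), $Q(A)H$ is finite-dimensional over $Q(A)$. Nonzero elements of $H$ therefore act bijectively on it, and so $Q(A)H=\DD$. Apply this to the elements $wb^{-1}$, for $w$ in a basis of $W$. We get an integer $c$ and nonzero elements $a_w\in V^c$ with $a_ww\in V^cHb$. The map $V^n\to\DD/V^nHb$ given by $v\mapsto vw$ kills $V^{n-c}a_w$. Step 2 follows, with $c_2=\dim_kW$.

Together the two steps give $\dim_kV^{n-c}-1\leq(1-1/c_1c_2)(\dim_kV^n-1)$. So $A$ has exponential growth, a contradiction.
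\end{proof}

\section{Divisor classes and ideals}\label{ideal-sec}

Throughout this section $A$ is bounded and $G=\gr A$, with $E'$ and $\tau$ as in \eqref{QG-eq}. We first show that divisor classes of $A$-modules cannot move in families.

Let $k'\supseteq k$ be an algebraically closed field. The ring $\mc R=k(E')\otimes_kk'$ is Dedekind, and its maximal ideals are the points of $E'(k')\setminus E'(k)$. So $\Pic\mc R=E'(k')/E'(k)$. This group is torsionfree, and $\tau$ acts trivially on it. For a finitely generated graded $G_{k'}$-module $P$, the degree zero part of $P\otimes_G\Qg(G)$ is a finitely generated $\mc R$-module. Let $\delta(P)\in\Pic\mc R$ be its determinant.

The function $\delta$ is additive and unchanged by shifts. Hence, for a finitely generated $A_{k'}$-module $M$, the class $\delta(M)=\delta(\gr M)$ does not depend on the choice of good filtration, and it is additive in $M$.

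\begin{proposition}\label{delta-prop}
$\delta(M)=0$ for every finitely generated $A_{k'}$-module $M$.
\end{proposition}
\begin{proof}
First let $A=H$. The Rees module $\wt M$ is finitely generated and $g$-torsionfree over the regular algebra $S_{k'}$. So $\wt M/\wt Mg$ has a finite graded free resolution over $(S/gS)_{k'}$, and $\delta(\wt M/\wt Mg)=0$. This module is filtered by three shifts of $\gr M$. Thus $3\delta(M)=0$, and $\delta(M)=0$.

For general $A$ it suffices to treat $M=A_{k'}/J$ with $J\neq0$. Then $-\delta(M)$ is the class of the ideal $\mf j=(\gr J\cdot\Qg(G))_0$ of $\mc R$. We claim that
\begin{equation}\label{flat-eq}
\gr(J\DD)=\gr J\cdot\gr\DD .
\end{equation}
Elements of $J_1=JQ(A)$ have the form $ja^{-1}$, so $\gr J_1=\gr J\cdot\Qg(G)$. Choose $d_1,\dots,d_r\in\DD$ whose symbols form a basis of $\gr\DD$ as a left $\Qg(G)$-module. Then $\sum Q(A)d_i$ is dense in $\DD$. So each nonzero element of $J\DD$ has the same symbol as some $\sum j_id_i$ with $j_i\in J_1$. The leading terms of such a sum cannot cancel, and \eqref{flat-eq} follows.

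Now $J\DD=J_H\DD$, where $J_H=J\DD\cap H_{k'}$. Apply \eqref{flat-eq} to both $J$ and $J_H$. This shows that the pullback of $\mf j$ along $E\to E'$ is the ideal defined by $J_H$, whose class is zero by the first paragraph. Taking norms, a positive multiple of the class of $\mf j$ is zero. So $\delta(M)=0$.
\end{proof}

\begin{theorem}\label{ideal-thm}
A bounded algebra $A$ has a smallest nonzero ideal $\mf k$.
\end{theorem}
\begin{proof}
Fix $b\in A$ of degree $a>0$. We claim that $\dim_kA/(I+A(b-\lambda))$ is bounded by a constant $C$, as $I$ ranges over the nonzero ideals and $\lambda$ over $k$.

Suppose not. Then there are left modules $F_j$ of this form such that the top degree $n_j$ of $\gr F_j$ is strictly increasing. Each $\gr F_j$ is a quotient of $G/G\overline b$. Filter the right module $F_j^*=\Hom_k(F_j,k)$ by letting $(F_j^*)_{\leq l}$ be the annihilator of $(F_j)_{\leq n_j-l-1}$. Then $\gr F_j^*$ vanishes in negative degrees and is nonzero in degree $0$. Its degree $l$ part embeds in the dual of $(G/G\overline b)_{n_j-l}$.

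Choose a nonprincipal ultrafilter on the indices $j$, and let $k'$ be the ultrapower of $k$. Let $M_{\leq l}$ be the ultraproduct of the spaces $(F_j^*)_{\leq l}$. Then $M=\bigcup_lM_{\leq l}$ is a filtered $A_{k'}$-module. Its associated graded module is a nonzero submodule of $P=\bigoplus_{l\geq0}P_l$, where $P_l$ is the ultraproduct of the duals of the spaces $(G/G\overline b)_{n_j-l}$.

We compute $P$. By \eqref{xG-eq}, for $n\gg0$ the space $(G/G\overline b)_n$ consists of the sections of $\mc O(\Delta_n-\dd)$ on the finite scheme $\tau^{a-n}Z'$. Fix $l$. For $n\gg0$, pullback by $\tau^l$ identifies $(G/G\overline b)_{n-l}$ with $(G/G\overline b)_n$, because the two divisors involved differ by $\Delta_l-\dd+\tau^{-l}\dd$, which avoids $\tau^{a-n}Z'$. Under these identifications $hs^{l'}\in G$ acts from $P_l$ to $P_{l+l'}$ as multiplication by $h\circ\tau^l$. Hence
\[
P\cong P_0\otimes_{\mc R}\mc R[s;\tau],
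\]
where $P_0$ is an $\mc R$-module of finite length supported at the points $(\tau^{a-n_j}q)_j\in E'(k')$, for $q\in Z'$. If $\tau$ is translation by $r$, then all these points have the same class $\xi=(-n_jr)_j$ in $E'(k')/E'(k)$. The points $n_jr$ are distinct, so $\xi\neq0$.

The module $P$ is finitely generated and embeds in $P\otimes_G\Qg(G)$. So the filtration of $M$ is good, and $\delta(M)$ is a positive multiple of $\xi$. This contradicts Proposition~\ref{delta-prop} and proves the claim.

By the claim, each $A/I$ is generated by $C$ elements as a right $k[b]$-module. Left multiplication embeds $A/I$ in $\End_{k[b]}(A/I)$, which is a factor of a subring of $M_C(k[b])$. So every $I$ contains all values of the standard polynomial of degree $2C$ on $A$. Since $A$ is not PI, the intersection of the $I$ is nonzero.
\end{proof}

Note that $\mf k$ has finite codimension, and that $I\mf k=\mf kI=\mf k$ for every nonzero ideal $I$.

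\section{Reduction to bounded algebras}\label{reduction-sec}

We now return to graded algebras, and assume the following throughout the section.

\begin{hypothesis}\label{U-hyp}
$U\subseteq\Qg(S)\subseteq\DD[z^{\pm1}]$ is a noncommutative cfg algebra which is right noetherian or satisfies $\dim_kU_n=O(n^2)$. We put $Q=\Qg(U)$.
\end{hypothesis}

The algebra $\pi(U)$ is noncommutative and has subexponential growth, so Lemma~\ref{noncomm-lem} applies to it.

\begin{lemma}\label{power-lem}
$Q$ contains $z^m$ for some $m>0$, and $Q_0$ is noncommutative.
\end{lemma}
\begin{proof}
Write $Q=Q_0[y^{\pm1};\gamma]$, and suppose that $\pi$ is injective on $Q$. By Lemma~\ref{H-lem}(2), $Q_0$ is a finitely generated field of transcendence degree at most $1$. As $Q$ is not PI, $Q_0$ is the function field of a curve and $\gamma$ has infinite order. Choose $f\in Q_0\setminus k$ with $\deg f\leq0$, and $y'\in\{y,y^{-1}\}$ with $\deg\pi(y')\leq0$. Then $f$ and $\pi(y')$ generate a noncommutative algebra of polynomial growth, contradicting Theorem~\ref{sign-thm}.

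So $\pi|_Q$ has a nonzero kernel. In it choose an element with degree zero component $1$ and with as few homogeneous components as possible. Conjugating by homogeneous elements of $Q$ shows that its components are central. One of them is $cz^m$ with $m\neq0$, and $c\in k^\times$ by Lemma~\ref{noncomm-lem}. Finally, $Q$ is a finite module over $Q_0[z^{\pm m}]$ and is not PI, so $Q_0$ is noncommutative.
\end{proof}

Take $m$ minimal, and put
\[
\zeta=z^m,\qquad C=U[\zeta],\qquad \Lambda=U[\zeta^{\pm1}]=\bigoplus_nA^nz^n .
\]
The space $A^n\subseteq\DD$ depends only on $n$ modulo $m$, and $Q(A^0)=Q_0$. Let $a_iz^{n_i}$ be homogeneous generators of $U$, and put $\alpha=\max_i(\deg a_i)/n_i$. By Theorem~\ref{sign-thm}, $\alpha>0$. The \emph{weight}
\[
w(bz^n)=\alpha n-\deg b
\]
is additive on products and nonnegative on homogeneous elements of $C$. A power of a generator gives an element $\wt xz^{n_0}\in U$ of weight $0$, with $m\mid n_0$. Let $x$ be the symbol of $\wt x$, of degree $a=\alpha n_0$.

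\begin{theorem}\label{bounded-thm}
The algebra $A^0=\Lambda_0$ is bounded.
\end{theorem}
\begin{proof}
Let $G=\gr A^0$, which is noncommutative and contains $x$. By Lemma~\ref{pole-lem}(1) it suffices to prove that $c(G)<\infty$.

Suppose first that $U$ is right noetherian. Then so is $C'=C^{(n_0)}$, and every element of $A^0$ is the image of a homogeneous element of $C'$. Let $P_i$ be the ideal of $C'$ spanned by the homogeneous elements of weight at least $i$. Taking symbols embeds each $P_i/P_{i+1}$ in $\gr\DD$. The cfg algebra $\overline C=C'/P_1$ lies in $\bigoplus_n\HB^0(E,\Delta_n)x^n$ for some effective $\Delta$.

Let $y\in G^{(a)}$ be homogeneous. It lies in some $P_i/P_{i+1}$, and so does $x^jy$ for every $j\geq0$. Now $P_i/P_{i+1}$ is a finitely generated right $\overline C$-module. So away from the finitely many poles of its generators, its elements have pole order at most $\deg(\Delta|_\omega)$ on each orbit $\omega$. For $j\gg0$ the poles of $x^jy$ avoid that finite set. Hence $c(G)\leq\deg\Delta$.

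Suppose instead that $\dim_kU_n=O(n^2)$. We have $u\zeta=u'$ for some nonzero homogeneous $u,u'\in U$, and $u-u'\in\ker\pi$. Therefore $\dim_k\pi(U_{\leq n})\leq\dim_kU_{\leq n}-\dim_kU_{\leq n-c}\leq C_0n^2$ for some constants $c,C_0$ and all $n\geq1$. We compute pole orders on the curve $E'$ of \eqref{QG-eq}.

Let $G'\subseteq G^{(a)}$ be a cfg subalgebra that contains $x$ and has graded quotient ring $k(E')[x^{\pm1};\rho]$. Write $G'_n=\HB^0(\Delta_n-\dd)x^n$ for $n\gg0$. By Lemma~\ref{bimod-lem}, $G'$ is spanned by the elements $x^i\overline yx^j$, with $y$ in a finite subset of $A^0$. Lifting these to $\wt x^iy\wt x^j$ gives
\[
\sum_{n\leq N}\dim_kG'_n\leq\dim_k\pi(U_{\leq n_0N+c'})
\]
for some constant $c'$. So $c(G')\leq\deg\Delta\leq2C_0n_0^2$, by Lemma~\ref{pole-lem}(2). Any finitely many homogeneous elements of $G^{(a)}$ lie in such a $G'$, after right multiplication by a power of $x$. Hence $c(G)\leq2C_0n_0^2$.
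\end{proof}

Let $F(\Lambda,\alpha)$ be the span of the homogeneous elements of $\Lambda$ of nonnegative weight. This definition and the next result do not involve $U$. They apply to any rational $\alpha>0$ and any graded order $\Lambda$ in $Q$ that contains $\zeta^{\pm1}$ and has $\Lambda_0$ bounded.

\begin{proposition}\label{F-prop}
Let $F=F(\Lambda,\alpha)$, and let $\mf k$ be the smallest nonzero ideal of $\Lambda_0$.
\begin{enumerate}
\item $F$ is a strongly noetherian cfg order in $Q$, with $\GK F=3$ and $\dim_kF_n=O(n^2)$. It has a Veronese ring in common with the Rees ring of $\Lambda_0$.
\item $\mf K=\mf k\Lambda=\Lambda\mf k$ is the smallest nonzero graded ideal of $\Lambda$, and $\Lambda/\mf K$ is a finite $k[\zeta^{\pm1}]$-module.
\item Among the graded orders in $Q$ containing $\Lambda$ and equivalent to it, there is a maximal one $\Lambda'$. The algebra $\Lambda'_0$ is bounded, and $F(\Lambda',\alpha)$ is a maximal order equivalent to $F$.
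\item If $F$ is a maximal order, then so is $\Lambda_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For sufficiently divisible $N$, the ring $F^{(N)}\cong\bigoplus_j(\Lambda_0)_{\leq\alpha Nj}$ is a Veronese ring of the Rees ring. Each $\bigoplus_jF_{i+Nj}$ embeds in it as a left module and as a right module.

(2) In the same way each $\Lambda_n$ is a finitely generated $\Lambda_0$-module on both sides. So $\Lambda_n/\mf k\Lambda_n$ is finite-dimensional, and is therefore killed on the right by $\mf k$. This gives $\Lambda\mf k\subseteq\mf k\Lambda$, and equality follows by symmetry. Every nonzero graded ideal meets $\Lambda_0$, so it contains $\mf K$.

(3) If $\Lambda''\supseteq\Lambda$ is an equivalent graded order, then $c(\gr\Lambda''_0)=c(\gr\Lambda_0)$ by Lemma~\ref{pole-lem}(3). The union of a chain of such orders has the same value of $c$. So its degree zero part is bounded, and it is a finitely generated algebra. The chain therefore terminates, and $\Lambda'$ exists.

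Put $F'=F(\Lambda',\alpha)$. If $u\Lambda'v\subseteq\Lambda$ with $u,v\in F$ homogeneous, then $uF'v\subseteq F$. Now let $I$ be a nonzero homogeneous ideal of $F'$, and suppose $yI\subseteq I$ with $y$ homogeneous. Then $y$ stabilizes the ideal $I[\zeta^{-1}]$ of $\Lambda'$, so $y\in\Lambda'$. Also $w(y^iu)\geq0$ for all $i$ and all homogeneous $u\in I$, so $w(y)\geq0$. Thus $y\in F'$. The other side is symmetric.

(4) Suppose that $y\in Q_0$ and $yI\subseteq I$ for a nonzero ideal $I$ of $\Lambda_0$. Then $y\mf k=yI\mf k\subseteq\mf k$, and so $y\mf K\subseteq\mf K$. For $j\gg0$ the element $y\zeta^j$ has nonnegative weight, so it stabilizes the ideal $\mf K\cap F$ of $F$. Hence $y\zeta^j\in F$ and $y\in\Lambda_0$. The other side is symmetric.
\end{proof}

\begin{theorem}\label{equiv-thm}
Under Hypothesis~\ref{U-hyp}, the orders $U\subseteq F=F(\Lambda,\alpha)$ are equivalent. If $U$ is right noetherian, then $F$ is a finite right $U$-module.
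\end{theorem}
\begin{proof}
We first show that $\zeta^cF\subseteq C$ for some $c$. The algebra $\sum_i\gr A^i$ is a finite module over $\gr A^0$, so it is cfg. By Lemma~\ref{bimod-lem} it is a noetherian $k[x]$-bimodule. Hence each $\gr A^i$ is spanned by the elements $x^p\overline yx^q$, with $y$ in a finite subset of $A^i$.

By induction on degree, $(A^n)_{\leq\alpha n}$ is spanned by the elements $\wt x^py\wt x^q$ of degree at most $\alpha n$. For these, $(p+q)n_0\leq n$. Each of the finitely many elements $y$ satisfies $yz^{n_y}\in C$ for some $n_y$. If $cm\geq n_y$ for all $y$, then $\wt x^py\wt x^qz^{n+cm}\in C$, as required.

To compare $C$ with $U$ we follow the proof of \cite[Theorem 7.4]{Ro}. The space $CU_{\geq n}=U_{\geq n}C$ is an ideal of $C$, and $C/CU_{\geq n}$ is a finitely generated $k[\zeta]$-module. By Proposition~\ref{F-prop}(2) its rank is bounded, so the rank is constant for $n\geq n_1$, say. Put $I=CU_{\geq n_1}$. Then $\dim_kI/CU_{\geq n}<\infty$ for all $n\geq n_1$.

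Since $U$ is finitely generated, $IU_{\geq1}\supseteq CU_{\geq n}$ for some $n$. By the graded Nakayama lemma, $I$ is a finitely generated right $U$-module. So $uI\subseteq U$ for some nonzero $u\in U$. For nonzero $v\in U_{\geq n_1}$ we obtain $uv\zeta^cF\subseteq uI\subseteq U$. Both assertions follow.
\end{proof}

\section{Bounded maximal orders}\label{elliptic-sec}

In this section $A$ is a bounded maximal order. We rescale $\deg$ as in Section~\ref{curve-sec}, and write $E$ in place of $E'$. Let $R=\bigoplus_nA_{\leq n}z^n$ be the Rees ring, so that $G=\gr A=R/zR$. By Proposition~\ref{AS-prop}, $G_n=\HB^0(\Delta_n-\dd)s^n$ for $n\gg0$. Our first aim is to remove the divisor $\dd$.

\begin{theorem}\label{d0-thm}
We have $\dd=0$. Thus $G$ has finite codimension in a ring $B(E,\mc N,\tau)$, and $R$ satisfies $\chi$.
\end{theorem}
\begin{proof}
Put $\mc N=\mc O(\Delta-\dd+\tau^{-1}\dd)$. Proposition~\ref{AS-prop}(3) gives $\HB^i(G)_n=\HB^i(E,\mc N_n)$ for all $n\in\mathbb Z$. The bimodule $\Pi=\Gamma(G)/G$ has dimension $\deg\dd$ in each large degree. It is finitely generated on the left, because $\Gamma(G)y\subseteq G$ for every $y\in G$ of large degree. As a left module it corresponds to a torsion sheaf, and shifting translates the support. Therefore
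\begin{equation}\label{Pi-eq}
\sum_{i\in\mathbb Z}\dim_k\Hom_{\qgr}({}_G\Pi,{}_G\Pi[i])<\infty .
\end{equation}

Consider the $R$-bimodules $Y^j=\Gamma(R/z^jR)/(R/z^jR)$, so that $Y^1=\Pi$. For $l<j$ there are exact sequences
\[
0\to Y^{j-l}[-l]\xrightarrow{z^l}Y^j\to Y^l .
\]
The last map is surjective in large degrees, since $\HB^1(G)$ vanishes in positive degrees. Taking Euler characteristics gives
\[
\dim_kY^j_n\geq\sum_{i=n-j+1}^n(\deg\mc N_i-\dim_kG_i).
\]
So for any fixed $c$,
\begin{equation}\label{Y-eq}
\dim_kY^{n+c}_n\geq n\deg\dd-O(1).
\end{equation}
We will show that the left side is bounded for a suitable $c$.

Let $\mf a_l$ be the ideal of elements of $R$ that kill $Y^l$ on the right in all large degrees, and put $\mf a_0=R$. Let $b\in(\mf a_l)_m$. In large degrees, right multiplication by $b$ on $Y^{l+1}$ kills the submodule $Y^l[-1]$ and has image in the submodule $\Pi[-l]$. So it induces a morphism $\Pi\to\Pi[m-l]$ of tails of left modules. This morphism vanishes exactly when $b\in\mf a_{l+1}$. By \eqref{Pi-eq}, the ideal $\mf a=\bigcap_l\mf a_l$ has bounded codimension in each degree. In particular $\mf a\not\subseteq zR$.

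For homogeneous $b\in\mf a$, the left module $Y^jb$ is finite-dimensional. Now $Y^j$ is filtered by submodules of the shifts $\Pi[-i]$, one for each $0\leq i<j$. It follows that $\dim_kY^j_nb\leq t$, where $t$ is the dimension of the largest finite-dimensional left submodule of $\Pi$. Suppose that $\mf a$ has $r$ generators as a right ideal. Then the elements of $Y^j_n$ killed by $\mf a$ form a subspace of codimension at most $rt$.

We now use maximality. Suppose that $y\in Q(A)$ and $yz^n\mf a\subseteq R$. Then $y\mf k\subseteq A$, so $y\mf k=y\mf k^2\subseteq\mf k$, and hence $y\in A$. Also $\deg y\leq n$, because $\mf a\not\subseteq zR$. Thus $\Hom_R(\mf a,R)=R$.

Choose $c$ larger than the degrees of the generators and relations of $\mf a_R$, and put $j=n+c$. An element $y\in\Gamma(R/z^jR)_n$ with $y\mf a\subseteq R/z^jR$ defines a homomorphism $\mf a\to R/z^jR$ of degree $n$. This lifts to $R$, because $R$ and $R/z^jR$ agree in degrees below $j$. So it is left multiplication by some $y'\in R_n$. Then $y-y'$ is killed by $\mf a+z^jR$, which has finite codimension, and so $y=y'$.

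Hence no nonzero element of $Y_n^{n+c}$ is killed by $\mf a$, and $\dim_kY_n^{n+c}\leq rt$. By \eqref{Y-eq}, $\dd=0$.

The ring $G$ now satisfies $\chi$, since it has finite codimension in $B(E,\mc N,\tau)$. So does $R$, by \cite[Theorem 8.8]{AZ1}.
\end{proof}

It remains to account for the finitely many missing elements of $B(E,\mc N,\tau)$. They are measured by $\HB^1(R)_0$, which we remove by passing to an equivalent order.

\begin{theorem}\label{elliptic-thm}
$A$ is equivalent to a bounded algebra $A'$ whose Rees ring is an elliptic algebra.
\end{theorem}
\begin{proof}
Put $d=\deg\mc N$ and $Q^+=\bigoplus_nQ(A)_{\leq n}z^n$. By a \emph{lattice} we mean a nonzero finitely generated graded submodule $M$ of $\Qg(R)$. Then $M/Mz$ corresponds to a sheaf $\mc F_M$ of rank one on $E$. Call $M$ \emph{balanced} if $\deg\mc F_M=0$. In that case
\[
\dim_kM_n=d\binom{n+1}{2}+\kappa(M)\qquad(n\gg0)
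\]
for an integer $\kappa(M)$. A lattice $M'\supseteq M$ with $\GK M'/M\leq1$ is again balanced, and $\kappa(M')>\kappa(M)$ unless $M'\doteq M$.

\emph{Step 1: an extremal lattice.}
Replacing a balanced lattice by an isomorphic one, we may assume that $M\subseteq Q^+$ and $M\not\subseteq zQ^+$. Put $\widehat M=M[z^{-1}]\cap Q^+$. We have $yM\subseteq R$ for some homogeneous $y\in R\setminus zR$, and then $y\widehat M\subseteq R$. So $\widehat M$ is a lattice. Moreover $\widehat M/\widehat Mz$ is torsionfree and $\GK\widehat M/M\leq1$. Since $\widehat M/\widehat Mz$ embeds in $\bigoplus_n\HB^0(\mc F\otimes\mc N_n)$ for an invertible sheaf $\mc F$ of degree $0$, we get $\kappa(M)\leq\kappa(\widehat M)\leq1$.

So $\kappa$ has a maximum. The argument also shows that $\mc F_N$ is invertible for every balanced $N$ attaining it. Fix a lattice $M$ attaining the maximum, normalized as above. Replacing $M$ by $\Gamma(M)$, we may assume that $M$ lies in no larger lattice $M'$ with $\GK M'/M\leq1$. In particular $M=\widehat M$, and $M$ vanishes in negative degrees.

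We record that, for each $l$,
\begin{equation}\label{formal-eq}
M_l=\Gamma(M/Mz^j)_l\qquad\text{for }j\gg0 .
\end{equation}
Indeed, the transition maps between these finite-dimensional spaces are injective for $j>l$, so they stabilize to a space $M^f_l$. The module $M^f$ contains $M$, vanishes in negative degrees and is $z$-torsionfree. Also $M^f/M^fz$ embeds in $\Gamma(M/Mz)$. So $M^f$ is finitely generated and torsionfree, with $\GK M^f/M\leq1$. Hence $M^f=M$.

\emph{Step 2: its endomorphism ring.}
The ring $R'=\End_R(M)$ is the Rees ring of $A'=\End_A(M[z^{-1}]_0)$, which is equivalent to $A$. Put $\overline M=M/Mz$. Then $G'=R'/zR'$ lies in
\[
B'=\bigoplus_n\Hom_{\qgr}(\overline M,\overline M[n])\cong B(E,\mc N',\tau),\qquad \deg\mc N'=d .
\]
So $A'$ is bounded. Also $M$ is a finitely generated left $R'$-module, because it embeds in $R'$. With $X=\Ext^1_R(M,M)$, there is an exact sequence
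\[
0\to G'\to\Hom_G(\overline M,\overline M)\to X[-1]\xrightarrow{z}X\to\Ext^1_G(\overline M,\overline M).
\]
The last term vanishes in large degrees, since $\mc F_M$ is invertible. So $z$ is surjective on $X$ in large degrees, and hence eventually bijective. Therefore $G'\doteq B'$, and $R'$ satisfies $\chi$. We also have $\Gamma(R')=R'$, because $\Gamma(M)=M$ and $R'_{\geq m}M\doteq M$ for all $m$.

For $n\geq1$ the long exact sequence gives an injection $\HB^2(R')_{n-1}\to\HB^2(R')_n$ and an exact sequence
\[
0\to G'_n\to B'_n\to\HB^1(R')_{n-1}\to\HB^1(R')_n\to0 .
\]
Thus $\HB^2(R')_0=0$, and $R'$ is an elliptic algebra provided that $\HB^1(R')_0=0$. We assume that $h=\dim_k\HB^1(R')_0$ is positive, and derive a contradiction.

\emph{Step 3: a complete family of extremal lattices.}
Choose $n$ with $\HB^1(R')_n=0$, and $0\neq x\in R'_n$. The module $L=R'/xR'$ satisfies
\[
\dim_k\HB^0(L)_n=\dim_kR'_n-1+h,\qquad\HB^1(L)_n=0 .
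\]
Take $m\gg0$ and put $J_0=(xR')_{\geq m}$. Since $R'$ is strongly noetherian, the graded submodules of $R'_{\geq m}$ with the Hilbert function of $J_0$ are parametrized by a projective scheme \cite[Theorem E4.3]{AZ2}. At $J_0$ its tangent and obstruction spaces are $\Ext^i_{R'}(J_0,L_{\geq m})_0=\HB^i(L)_n$, for $i=0,1$. So the scheme is smooth at $J_0$, of dimension greater than $\dim\mathbb P(R'_n)$.

Consequently there is a family $J_c$ over a smooth connected projective curve $C$, with $J_{c_0}=J_0$, whose generic member $J_\eta$ does not have the form $(yR'_{k(C)})_{\geq m}$ with $y$ of degree $n$.

Put $N_\eta=J_\eta M\subseteq M_{k(C)}$. By semicontinuity,
\[
\dim(J_0M)_l\leq\dim(N_\eta)_l\leq\dim(J_\eta\otimes_{R'}M)_l\leq\dim(J_0\otimes_{R'}M)_l .
\]
For $l\gg0$ both outer terms equal $\dim_kM_{l-n}$, because $M$ is finitely generated over the noetherian ring $R'$. Extend each $(N_\eta)_l$ to a subbundle $\mc M_l$ of $M_l\otimes\mc O_C$, and put $\mc M=\bigoplus_l\mc M_l$. The fibres $N_c\subseteq M$ are lattices with $\dim_k(N_c)_l=\dim_kM_{l-n}$ for $l\gg0$, and $N_{c_0}\doteq xM$. So each $N_c[n]$ is balanced with maximal $\kappa$. By Step 1, every $\mc F_{N_c}$ is invertible.

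The flat family $\mc M/\mc Mz$ therefore corresponds to an invertible sheaf on $E\times C$, under the equivalence of \cite{AV} taken over the base $C$. By Proposition~\ref{delta-prop}, its class on the generic fibre is defined over $k$. So the sheaf has the form $\mc F_0\boxtimes\mc K$. Replace $\mc M$ by $\mc M\otimes\mc K^{-1}$. Then $\mc M/\mc Mz$ is, in large degrees, a constant family.

\emph{Step 4: the family is constant.}
Call a vector bundle on $C$ \emph{unipotent} if it is an iterated extension of copies of $\mc O_C$. Such bundles are closed under kernels, cokernels and extensions. Apply the functors $\HB^i$ to sections over affine open subsets of $C$, obtaining sheaves on $C$. Each $\HB^i(\mc M/\mc Mz)_l$ is a trivial bundle. By the long exact sequences, $\mc W=\Gamma(\mc M/\mc Mz^j)_l$ is unipotent for all $j$ and $l$.

For $c\in C$ consider the natural maps
\[
(N_c)_l\to\mc W\otimes k(c)\to\Gamma(N_c/N_cz^j)_l .
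\]
The second map is injective, because $\Gamma$ is left exact and $\mc M/\mc Mz^j$ is flat over $C$. The composite is injective for $j>l$, since an element of its kernel lies in $(Mz^j)_l=0$. At $c=c_0$ the composite is bijective for $l\gg0$ and $j\gg l$, by \eqref{formal-eq}. So $\mc M_l\to\mc W$ is a fibrewise injective map between bundles of the same rank. Hence $\mc M_l$ is unipotent for all $l\geq l_0$, say.

Let $M'$ be the nonzero $R$-module of global sections of $\mc M_{\geq l_0}$. The map $M'\otimes\mc O_C\to\mc M_{\geq l_0}$ is injective, and its cokernel $\mc Q$ has unipotent graded pieces. The module $\HB^0(C,\mc Q)$ embeds in the fibre $(N_{c_0})_{\geq l_0}/M'$, so it is Goldie torsion. It also embeds in the torsionfree module $M'\otimes\HB^1(C,\mc O_C)$. So it is zero, and therefore $\mc Q=0$.

Thus $N_\eta$ is isomorphic in large degrees to $M[-n]\otimes k(C)$. Since $\Gamma(M)=M$, its inclusion in $M_{k(C)}$ is given by an element $y\in R'_n\otimes k(C)$. So $J_\eta M\doteq yM_{k(C)}$, which gives $y^{-1}J_\eta\subseteq R'_{k(C)}$. Comparing Hilbert functions, $J_\eta=(yR'_{k(C)})_{\geq m}$. This contradicts the choice of $J_\eta$.
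\end{proof}

\section{The main classification theorem}\label{main-sec}

We can now assemble the results stated in the introduction. We use the following consequence of Theorem~\ref{elliptic-thm}.

\begin{corollary}\label{End-cor}
Every bounded maximal order $A$ equals $\End_{A'}(I)$, where $A'$ is a bounded algebra whose Rees ring is elliptic, and $I\subseteq Q(A)$ is a nonzero finitely generated reflexive right $A'$-module.
\end{corollary}
\begin{proof}
Take $A'$ from Theorem~\ref{elliptic-thm}, with $uAv\subseteq A'$, and put $I=(AvA')^{**}$. Then $\End_{A'}(I)$ contains $A$ and is equivalent to it, so the two rings are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
(1) This follows from Theorem~\ref{equiv-thm} and Proposition~\ref{F-prop}(1,3).

(2) If $U$ is a maximal order, then $U=F(\Lambda,\alpha)$ by Theorem~\ref{equiv-thm}. By Theorem~\ref{bounded-thm} and Proposition~\ref{F-prop}(4), $\Lambda_0$ is a bounded maximal order. Write $\Lambda_0=\End_{A'}(I)$ as in Corollary~\ref{End-cor}. Let $R$ and $M$ be the Rees ring of $A'$ and the Rees module of $I$. Then $M$ is reflexive, and $\End_R(M)$ is the Rees ring of $\Lambda_0$. Now apply Proposition~\ref{F-prop}(1). The curve of $R$ is isogenous to $E$ by \eqref{QG-eq}.
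\end{proof}

\begin{proof}[Proof of Theorem~\ref{list-thm}]
Here $\zeta=g$ and $\Lambda=\Lambda_0[g^{\pm1}]$, so $F(\Lambda,\alpha)=U(\Lambda_0,\alpha)$. The preceding proof shows that each of (1) and (2) implies (3).

Assume (3). The elliptic model $A$ is bounded. It is a maximal order by Proposition~\ref{F-prop}(4), since the elliptic algebra $U(A,1)$ is one. By Cozzens' theorem \cite{Co}, the endomorphism ring $A_1=\End_A(I)$ of a reflexive module is again a maximal order. As in Step 2 of Theorem~\ref{elliptic-thm}, $\gr A_1$ lies in a twisted homogeneous coordinate ring, so $A_1$ is bounded. No larger graded order is equivalent to $A_1[g^{\pm1}]$. So Proposition~\ref{F-prop}(1,3) gives both (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sub-cor}]
The first assertion holds because $\dim_kS_n=O(n^2)$.

Let $U$ be a cfg maximal $T$-order, and put $A=\Lambda_0\subseteq T^\circ$. Then $\alpha\leq1$, so $U(A,\alpha)\subseteq T$. By Theorem~\ref{equiv-thm}, $U=U(A,\alpha)$. If $A\subseteq A_1\subseteq T^\circ$ are equivalent orders, then so are $U\subseteq U(A_1,\alpha)\subseteq T$. Hence $A_1=A$.

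Conversely, let $A$ be a maximal $T^\circ$-order and let $\alpha\leq1$. The algebra $A$ is bounded by Proposition~\ref{AS-prop}, so $U(A,\alpha)$ is cfg. Let $U'\subseteq T$ be an equivalent graded order containing $U(A,\alpha)$. Then $U'[g^{-1}]_0$ is equivalent to $A$, so it equals $A$. Weights on $U'$ are bounded below, and taking powers shows that they are nonnegative. So $U'=U(A,\alpha)$.
\end{proof}

\section{Examples}

We close with two examples, which illustrate the parameter $\alpha$ and the finiteness hypothesis.

\begin{example}
For rational $0<\alpha<1$, the ring
\[
U(T^\circ,\alpha)=\bigoplus_{n\geq0}T_{\lfloor\alpha n\rfloor}\,g^{\,n-\lfloor\alpha n\rfloor}
\]
is a noetherian maximal order contained in $k+gT$. For $\alpha>1$ the same formula gives a noetherian maximal order that properly contains $T$. Different values of $\alpha$ give different maximal orders, no two of which are equivalent, since their Hilbert functions grow like $9\alpha^2n^2/2$.
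\end{example}

\begin{example}\label{wild-ex}
Choose $b\in T^\circ$ with $\ord b=1$, and let $U=k\langle T_1,b^{-1}g\rangle$. This is a cfg order in $\Qg(T)$. The ring $U[g^{-1}]_0$ contains the element $b^{-1}$ of negative degree, so it is not bounded. By Theorem~\ref{bounded-thm}, $U$ is not right noetherian and $\dim_kU_n$ is not $O(n^2)$. In particular $U$ is not equivalent to any of the orders in Theorem~\ref{list-thm}. Overrings of this kind are studied in \cite{RSS4}.
\end{example}

\end{document}
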